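\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\rest}{\!\upharpoonright\!}
\DeclareMathOperator{\cls}{cls}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Hereditarily non-sensitive systems beyond metrizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner and Megrelishvili proved that the Radon--Nikod\'ym (RN), the
hereditarily almost equicontinuous (HAE) and the hereditarily
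non-sensitive (HNS) systems are the same when the phase space is compact
metric. They left open whether HAE $=$ HNS without metrizability, and
whether a topologically transitive non-sensitive system must have a
transitive point. We answer both questions negatively, in ZFC: every
noncompact locally compact abelian group has a topologically transitive,
weakly almost periodic action on a uniform Eberlein compactum of weight
$\aleph_1$ with no transitive point and no equicontinuity point. For an
arbitrary topological group $G$ we prove that HAE $=$ HNS holds for all
compact $G$-systems iff every HNS $G$-system is equicontinuous. We also
show that the metrizable compacta are the largest class, stable under
four standard operations, on which either RN $=$ HAE or HAE $=$ HNS
holds. Finally, HAE is preserved neither by factors nor by finite
products, and for ccc phase spaces of weight at most $\kappa$ the almost
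equicontinuity of HNS systems is equivalent to Martin's axiom
$\mathrm{MA}(\kappa)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The purpose of this paper is to determine how far the equivalence between
hereditary non-sensitivity, hereditary almost equicontinuity and
representability on an Asplund space extends beyond metric systems. By
the main theorem of Glasner and Megrelishvili \cite{GM}, the inclusions
$$
\mathrm{RN}\subset \mathrm{HAE}\subset \mathrm{HNS},
$$
which hold for all compact $G$-systems, are equalities in the metrizable
case. We show that both become strict at the first uncountable weight,
already for weakly almost periodic (WAP) cascades on weakly compact
subsets of a Hilbert space. We also characterize the acting groups for
which the second equality survives.

Let us review what was known. A topologically transitive metric cascade
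is either sensitive or almost equicontinuous, by Glasner and Weiss
\cite{GW} and Akin, Auslander and Berg \cite{AAB}. The hereditary
versions of these properties were introduced in \cite{GM}, where the HNS
systems of any weight are identified with the subsystems of products of
RN systems. Glasner, Megrelishvili and Uspenskij \cite{GMU} added
metrizability of the enveloping semigroup to the equivalent conditions in
the metric case. For later developments see \cite{GM2} and the book
\cite{Me}. For transitive maps of compact Hausdorff spaces, Good, Leek
and Mitchell \cite{GLM} obtained a dichotomy in which sensitivity is
weakened to eventual sensitivity.

Two questions on nonmetrizable systems are raised in \cite{GM}. The first
(Remark 9.11 there) is whether HAE and HNS differ, even for cascades. The
second (after Proposition 9.5, and due to the referee of that paper) is
whether a topologically transitive non-sensitive system can fail to be
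point transitive. We know of no earlier answer to either.\footnote{The
preface of \cite{Me} mentions that a project of D.~R.~MacIver reports
solutions to several questions from that book. We have not been able to
compare our results with those.} The classes RN and HAE are separated in
\cite{GM} by the trivial action on a compactum which is not RN. There the
obstruction lies in the space, whereas in our example it lies in the
action.

Section \ref{s:back} collects the results that we quote. In Section
\ref{s:shift} we separate the three classes by two WAP subshifts over an
uncountable alphabet. The bare inequality HAE $\ne$ HNS turns out to have
a very short proof. We deduce that the metrizable compacta form the
largest class, stable under closed subspaces, continuous images,
countable products and hyperspaces, on which either equality holds
(Corollary \ref{c:class}).

In Section \ref{s:powers} the acting group is arbitrary. We prove that
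\emph{a system is equicontinuous iff all its powers are HAE}. So
HAE $=$ HNS for a group $G$ exactly when all HNS $G$-systems are
equicontinuous. For locally compact $G$ this means that $G$ is compact.
It also follows that the WAP compactification of $\Z$ is not HAE.

Section \ref{s:trans} contains the principal construction, which answers
both questions at once. \emph{Every noncompact locally compact abelian
group has a topologically transitive WAP action on a uniform Eberlein
compactum of weight $\aleph_1$ without transitive points and without
equicontinuity points} (Theorem \ref{t:trans}). Thus the dichotomy of
\cite{GW,AAB} fails for nonmetrizable cascades.

In Section \ref{s:distal} we show that Martin's axiom is exactly what is
needed to extend the implication from HNS to almost equicontinuity to ccc
spaces. The same construction shows that HAE is not preserved by finite
products or by factors, in contrast with the metric case
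\cite[Corollary 10.1]{GM}.

\section{Dynamical background}\label{s:back}

Compact spaces are Hausdorff. A \emph{$G$-system} is a jointly continuous
action of a topological group $G$ on a nonempty compact space $X$. A
\emph{cascade} is a $\Z$-system, with generator $T$. A system is
\emph{topologically transitive} if every nonempty invariant open set is
dense. It is \emph{point transitive} if it has a \emph{transitive point},
that is, a point with dense orbit. For metrizable $X$ these two
properties coincide.

For a continuous pseudometric $d$ on $X$ put
$$
d_G(x,x')=\sup_{g\in G}d(gx,gx').
$$
We write $x\in Eq(X)$, and call $x$ an \emph{equicontinuity point}, if
$d_G(x,\cdot)$ is continuous at $x$ for every $d$. It is enough to test a
family of pseudometrics generating the uniformity. The system is
\emph{almost equicontinuous} (AE) if $Eq(X)$ is dense. It is
\emph{non-sensitive} if for all $d$ and $\ep>0$ some nonempty open set
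has $d_G$-diameter less than $\ep$. It is HAE, respectively HNS, if all
its subsystems are AE, respectively non-sensitive. It is RN if it embeds
equivariantly in the weak$^*$ dual ball of an Asplund space carrying a
strongly continuous isometric representation of $G$.

By a theorem of Ellis (see \cite[Theorem 5.9]{GM}), $X$ is WAP iff every
pointwise limit of maps $x\mapsto gx$ is continuous. In particular WAP
passes to products and subsystems. A pseudometric $\rho$ \emph{fragments}
$X$ if every nonempty subset of $X$ has nonempty relatively open subsets
of arbitrarily small $\rho$-diameter. A group is \emph{uniformly
Lindel\"of} if it is covered by countably many translates of each
neighborhood of the identity.

\begin{thm}[Glasner--Megrelishvili \cite{GM}]\label{t:GM}
Let $X$ be a $G$-system, and let $d$ range over its continuous
pseudometrics.
\begin{enumerate}
\item $\mathrm{RN}\subset\mathrm{HAE}\subset\mathrm{HNS}$ and
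$\mathrm{WAP}\subset\mathrm{HNS}$. The class HNS is stable under
subsystems, products and factors. If $X$ is HNS then every $d_G$
fragments $X$.
\item If $X$ is metrizable, then each of RN, HAE and HNS is equivalent to
the separability of $(X,d_G)$ for a compatible metric $d$.
\item If $X$ is HNS and $G$ is uniformly Lindel\"of, then every $(X,d_G)$
is separable.
\item $X$ is RN iff it is fragmented by a bounded, invariant, lower
semicontinuous metric.
\item $X$ is equicontinuous iff every $d_G$ is totally bounded.
\item If $X$ is topologically transitive, then every equicontinuity point
is a transitive point.
\end{enumerate}
\end{thm}

In the numbering of \cite{GM}, assertion 1 is contained in 7.6, 9.4 and
9.7--9.9. Assertions 2--6 come from 9.14, 9.9, 7.9, 5.5 and 9.2
respectively.

A compact space is \emph{uniform Eberlein} if it embeds in a Hilbert
space with the weak topology. Such a space is RN for the trivial action.
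A space is \emph{ccc} if every disjoint family of nonempty open sets is
countable. A continuous surjection $K'\to K$ of compact spaces is
\emph{irreducible} if no proper closed subset of $K'$ maps onto $K$.
Equivalently, every nonempty open subset of $K'$ contains the preimage of
a nonempty open subset of $K$. In that case preimages of dense sets are
dense, and separability and ccc pass from $K$ to $K'$. By Zorn's lemma,
every continuous surjection of compact spaces has an irreducible
restriction to a closed subset.

\section{Two subshifts which separate RN, HAE and HNS}\label{s:shift}

Let $R$ be a discrete set of cardinality $\aleph_1$ and let
$R^+=R\cup\{*\}$ be its one-point compactification. We regard
$y\in(R^+)^\Z$ as a partial map from $\Z$ to $R$, undefined where
$y(n)=*$. The space $(R^+)^\Z$ is zero-dimensional and has weight
$\aleph_1$. It is uniform Eberlein, by the embedding
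$y\mapsto\sum_{n\in\dom y}2^{-|n|}e_{n,y(n)}\in\ell^2(\Z\times R)$. The
set of points extending a given finite partial map is clopen.

Let $P\subset(R^+)^\Z$ be the closed set of injective partial maps, with
the shift $(Ty)(n)=y(n+1)$. Let $\Sigma=\Z\cup\{\infty\}$ be the WAP
cascade $n\mapsto n-1$. For $r\in R$ define $p_r:P\to\Sigma$ by
$p_r(y)=n$ if $y(n)=r$, and $p_r(y)=\infty$ if $r\notin\ran y$. These
maps are continuous and equivariant, and they separate points. Thus $P$
is a subsystem of $\Sigma^R$, so it is WAP and HNS.

\begin{lem}\label{l:omit}
Let $Y$ be a subsystem of $P$ and $y\in Y$. Then $y\in Eq(Y)$ iff every
$r\in R\setminus\ran y$ is omitted by all points of some neighborhood of
$y$ in $Y$.
\end{lem}

\begin{proof}
If the condition holds, then each $p_r$ is constant near $y$, so
$y\in Eq(Y)$. If it fails for $r$, there are $y'\in Y$ arbitrarily close
to $y$ with $y'(n)=r$ for some $n$. Then $T^ny'$ lies in the clopen set
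$\{z:z(0)=r\}$, and $T^ny$ does not.
\end{proof}

\begin{exa}\label{e:P}
\emph{The WAP cascade $P$ has no equicontinuity point.} Given $y\in P$,
choose $r$ outside the countable set $\ran y$. Let $y_n$ be obtained from
$y$ by putting $r$ in place $n$. Then $y_n\in P$ and $y_n\to y$, so Lemma
\ref{l:omit} applies. The same counting underlies Waterhouse's empty
inverse limit \cite{Wa}.
\end{exa}

For the second subshift we take $R\subset2^\omega$, of cardinality
$\aleph_1$ and containing no Cantor set. Any subset of this size of a
Bernstein set will do. For $r,r'\in2^\omega$ let $\Delta(r,r')$ be the
first place at which they differ, with $\Delta(r,r)=\infty$. Put
$$
Q=\{y\in P:\ \Delta(y(l),y(m))<\Delta(y(m),y(n))
\text{ for all } l<m<n \text{ in }\dom y\}.
$$
This is a subsystem of $P$. For $y\in Q$ the values of $\Delta$ at
consecutive terms increase strictly. So $\dom y$ is bounded below and can
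be listed as $n_0<n_1<\cdots$, and $\Delta(y(n_j),y(n_{j+1}))\ge j$.
Consequently
\begin{equation}\label{e:digits}
\text{all values $y(n)$ with $n\ge n_j$ have the same first $j$ digits.}
\end{equation}
If $\dom y$ is infinite, let $x(y)=\lim_j y(n_j)\in2^\omega$. By
\eqref{e:digits}, the map $x$ is continuous where it is defined.

\begin{thm}\label{t:Q}
The WAP cascade $Q$ is HAE but not RN.
\end{thm}

\begin{proof}
Let $Y\subset Q$ be a subsystem and $U\subset Y$ a nonempty clopen set.
We look for a point of $Eq(Y)$ in $U$, so we may assume that $U$ has no
isolated point. If $|\dom y|$ were bounded on a nonempty open
$V\subset U$, a point of $V$ with largest domain would be isolated. Hence
the open sets $\{y\in U:|\dom y|\ge j\}$ are dense in $U$. So is their
intersection $U_\infty$, by Baire's theorem.

Shrinking $U$, we may assume that all its points have the same values in
$R$ at two places $l<m$. The definition of $Q$ then bounds
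$|\dom y\cap(-\infty,l]|$ on $U$. Choose a point maximizing this number
and keep only the points which extend its restriction to $(-\infty,l]$.
We may thus assume that all points of $U$ agree on $(-\infty,l]$.

\smallskip
\noindent\emph{Claim.} If $y\in U_\infty$, $r\in R\setminus\ran y$ and
$r\ne x(y)$, then $r$ is omitted on a neighborhood of $y$.

\smallskip
Choose $j$ such that $r$ and $x(y)$ differ within the first $j$ digits.
Let $n_0<\dots<n_j$ be the first points of $\dom y$, and let $y'\in U$
agree with $y$ at these points. By \eqref{e:digits}, all values of $y'$
on $[n_j,\infty)$ share their first $j$ digits with $y(n_j)$, and hence
with $x(y)$. So $y'$ omits $r$ there. It omits $r$ on $(-\infty,l]$,
where it equals $y$. The finitely many remaining conditions $y'(n)\ne r$
are open. This proves the claim.

\smallskip
Suppose first that $x$ has a constant value $r$ on $V\cap U_\infty$, for
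some nonempty open $V\subset U$. After shrinking $V$, either all points
of $V$ take the value $r$ or none does. By the claim and Lemma
\ref{l:omit}, every point of $V\cap U_\infty$ belongs to $Eq(Y)$.

If there is no such $V$, we use the continuity of $x$ to choose
inductively nonempty clopen sets $V_s\subset U$ and cylinders
$C_s\subset2^\omega$ of length at least $|s|$, for $s\in2^{<\omega}$,
such that
$$
V_{s0}\cup V_{s1}\subset V_s,\qquad C_{s0}\cap C_{s1}=\emptyset,\qquad
x(V_s\cap U_\infty)\subset C_s,
$$
and $|\dom y|\ge|s|$ on $V_s$. For $a\in2^\omega$ pick
$y_a\in\bigcap_nV_{a\rest n}\subset U_\infty$. The map $a\mapsto x(y_a)$
is continuous and injective. Since $R$ contains no Cantor set,
$x(y_a)\notin R$ for some $a$, and then $y_a\in Eq(Y)$ by the claim. Thus
$Q$ is HAE.

\smallskip
The proof that $Q$ is not RN resembles the one for Talagrand's compactum
in \cite{OSV}. Let $\rho$ be an invariant lower semicontinuous metric on
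$Q$. Let $o$ be the empty map, and let $u_r$ be the map with domain
$\{0\}$ and value $r$. Since $\rho(u_r,o)>0$, there are positive integers
$k,L$, depending on $r$, such that $\rho(y,y')>1/k$ whenever $y=u_r$ and
$y'=o$ on $[-L,L]$. One pair $(k,L)$ serves for infinitely many $r$.
Among these choose a sequence $(r_j)$ converging to some
$c\in2^\omega$, with $\Delta(r_j,c)$ finite and strictly increasing. Then
$\Delta(r_i,r_j)=\Delta(r_i,c)$ for $i<j$.

For $a\in2^\omega$ let $w_a$ take the value $r_j$ at $(2L+1)j$ whenever
$a(j)=1$, and be undefined elsewhere. The points $w_a$ form a Cantor set
in $Q$. If $a(j)\ne a'(j)$, shifting by $(2L+1)j$ gives
$\rho(w_a,w_{a'})>1/k$. So $\rho$ does not fragment $Q$, and $Q$ is not
RN by Theorem \ref{t:GM}.4.
\end{proof}

The \emph{hyperspace} of a compact space is the space of its nonempty
closed subsets, with the Vietoris topology.

\begin{cor}\label{c:class}
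Let $\mathcal K$ be a class of compact spaces stable under closed
subspaces, continuous images, countable products and hyperspaces. The
following are equivalent:
\begin{enumerate}
\item Every HAE cascade on a member of $\mathcal K$ is RN.
\item Every HNS cascade on a member of $\mathcal K$ is HAE.
\item Every member of $\mathcal K$ is metrizable.
\end{enumerate}
\end{cor}

\begin{proof}
Condition 3 implies the others by Theorem \ref{t:GM}.2. Let
$K\in\mathcal K$ be nonmetrizable. It suffices to show that
$R^+\in\mathcal K$, for then $P,Q\in\mathcal K$.

The diagonal of $K$ is not a $G_\delta$, so its complement in $K^2$ is
not Lindel\"of. Hence there are open sets $U_\alpha\subset K^2$ and
points $x_\alpha\in U_\alpha\setminus\bigcup_{\beta<\alpha}U_\beta$, for
$\alpha<\omega_1$. Put
$F_\alpha=K^2\setminus\bigcup_{\beta<\alpha}U_\beta$. The Vietoris open
set $\{F:x_\alpha\notin F,\ F\cap U_{\alpha+1}\ne\emptyset\}$ contains
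$F_\beta$ exactly when $\beta=\alpha+1$. So
$D=\{F_{\alpha+1}:\alpha<\omega_1\}$ is a discrete subspace of the
hyperspace of $K^2$, and it is open in its closure. Collapsing
$\cls D\setminus D$ to a point maps $\cls D$ onto a copy of $R^+$.
\end{proof}

\section{Powers of a system and arbitrary acting groups}\label{s:powers}

The role of $\Sigma$ in Example \ref{e:P} can be played by any system
which is not equicontinuous.

\begin{thm}\label{t:power}
Let $G$ be a topological group and $X$ a $G$-system which is not
equicontinuous. Then some power $X^\kappa$ has a subsystem $Y$ such that
$Eq(Y)=\emptyset$ and $Y$ is not a factor of any HAE system. If $X$ is
HNS, and either $X$ is metrizable or $G$ is uniformly Lindel\"of, one can
take $\kappa=\aleph_1$.
\end{thm}

\begin{proof}
By Theorem \ref{t:GM}.5 there are a continuous pseudometric $d$, an
$\ep>0$ and a countably infinite set $S\subset X$ whose points are at
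mutual $d_G$-distance greater than $\ep$. If $X$ is metrizable, we add a
compatible metric to $d$. Passing to an infinite subset, we may assume
that $S$ is discrete. Its points are then isolated in $C=\cls S$.

Choose an infinite cardinal $\kappa$ such that $X$ has no subset of size
$\kappa$ with mutual $d_G$-distances greater than $\ep/2$. Under the
additional hypotheses $\kappa=\aleph_1$ will do, by assertions 2 and 3 of
Theorem \ref{t:GM}. Consider the compact set
$$
K=\{y\in C^\kappa:\ \text{each $s\in S$ occurs at most once among the
$y_\alpha$}\}
$$
and let $Y=\cls(GK)$.

For $\alpha\ne\beta$ the set
$D_{\alpha\beta}=\{y\in K:y_\alpha,y_\beta\in S\}$ is dense in $K$.
Indeed, take $y\in K$ and a finite set $F$ of coordinates containing
$\alpha$ and $\beta$. Every neighborhood of a point of $C\setminus S$
contains infinitely many points of $S$. So those $y_\gamma$,
$\gamma\in F$, which are not in $S$ can be replaced by arbitrarily close,
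distinct points of $S$ not yet used on $F$. At the coordinates outside
$F$ we put any one point of $C\setminus S$. The resulting point lies in
$D_{\alpha\beta}$.

Now let $\pi:Z\to Y$ be a factor map. Choose a closed $K'\subset Z$ which
$\pi$ maps irreducibly onto $K$, and put $Z'=\cls(GK')$. We show that
$Eq(Z')=\emptyset$. This proves both assertions about $Y$, since $Z'=Y$
when $\pi$ is the identity.

Suppose $z\in Eq(Z')$, put $y=\pi(z)$, and let $\alpha\ne\beta$. There is
a neighborhood $U$ of $z$ in $Z'$ such that
$$
d_G(y_\gamma,\pi(z')_\gamma)<\ep/4
\qquad(z'\in U,\ \gamma\in\{\alpha,\beta\}).
$$
By irreducibility $K'\cap\pi^{-1}(D_{\alpha\beta})$ is dense in $K'$. So
$U$ contains a point $gk'$ with $k=\pi(k')\in D_{\alpha\beta}$. Here
$k_\alpha$ and $k_\beta$ are distinct points of $S$, whence
$d_G(gk_\alpha,gk_\beta)>\ep$. It follows that
$d_G(y_\alpha,y_\beta)>\ep/2$ for all $\alpha\ne\beta$, contrary to the
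choice of $\kappa$.
\end{proof}

\begin{cor}\label{c:groups}
Let $G$ be a topological group.
\begin{enumerate}
\item A $G$-system is equicontinuous iff all its powers are HAE.
\item The HAE and the HNS $G$-systems coincide iff every HNS $G$-system
is equicontinuous.
\item For locally compact $G$ this happens iff $G$ is compact.
\end{enumerate}
\end{cor}

\begin{proof}
Equicontinuity and HNS both pass to products and subsystems, so 1 and 2
follow from Theorem \ref{t:power}. Every action of a compact group is
equicontinuous. If $G$ is locally compact and not compact, let it act by
translations on its one-point compactification. A pointwise limit of
translations is a translation or the constant $\infty$, so this system is
WAP. It is not equicontinuous at $\infty$.
\end{proof}

A point transitive HNS system is AE \cite[Proposition 9.5]{GM}. It need
not be HAE. To see this we use lacunary sets, as in Rudin \cite{Ru}.

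\begin{cor}\label{c:wap}
There is a point transitive WAP cascade of weight $\aleph_1$ which is not
a factor of any HAE cascade. In particular the universal point transitive
WAP and HNS cascades, $\Z^{WAP}$ and $\Z^{Asp}$, are not HAE.
\end{cor}

\begin{proof}
Identify $\Sigma$ with the subshift of $\{0,1\}^\Z$ consisting of the
sequences with at most one $1$. The space $\Sigma^{\omega_1}$ is
separable, by the Hewitt--Marczewski--Pondiczery theorem. Let
$(q^j)_{j\ge1}$ list a dense subset, each point infinitely often. For
$\alpha<\omega_1$ define $w_\alpha\in\{0,1\}^\Z$ by
$$
w_\alpha(3^j+i)=q^j_\alpha(i)\quad(j\ge1,\ |i|\le j),
\qquad w_\alpha=0\text{ elsewhere}.
$$
The support of $w_\alpha$ meets each of its nontrivial translates in a
finite set. Hence, for injective sequences $(a_i)$ and $(b_j)$ of
integers, both iterated limits of $w_\alpha(a_i+b_j)$ vanish when they
exist. By Grothendieck's double limit criterion $w_\alpha$ is a WAP
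function, so its orbit closure is a WAP cascade.

Therefore the orbit closure $W$ of $w=(w_\alpha)_{\alpha<\omega_1}$ is
WAP. Each $q^j$ is a cluster point of the sequence $(T^{3^n}w)_n$, so
$W\supset\Sigma^{\omega_1}$. By Theorem \ref{t:power}, $W$ has a
subsystem $Y$ which is not a factor of an HAE system. In any extension of
$W$ the preimage of $Y$ is then a subsystem which is not HAE.
\end{proof}

\section{A topologically transitive WAP system with no transitive point}
\label{s:trans}

\begin{thm}\label{t:trans}
Let $G$ be a noncompact locally compact abelian group, or a countable
discrete group with an infinite abelian subgroup. There is a $G$-system
$X$ such that:
\begin{enumerate}
\item $X$ is WAP, hence HNS, and topologically transitive.
\item $X$ has no transitive point and no equicontinuity point.
\item The space $X$ is uniform Eberlein and has weight $\aleph_1$.
\end{enumerate}
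\end{thm}

The combinatorial idea is that of the Luzin gap carried by the binary
tree (see \cite{To}). Place at each node an arrow pointing to one of its
two children. The arrows can be arranged to follow eventually any
finitely many given branches, but no arrangement follows eventually
uncountably many. We let the group turn the arrows by means of rapidly
converging characters, as in Rolewicz's monothetic groups \cite{Ro}.
Gaussian kernels then convert the distance from a branch into a matrix
coefficient.

Until the last part of the proof, $G$ is $\R$ or a countably infinite
discrete abelian group, written additively. Fix compact sets
$C_1\subset C_2\subset\cdots$ such that every compact subset of $G$ lies
in one of them. Here $\N=\{1,2,\dots\}$ and $\T$ is the unit circle in
the complex plane.

\begin{lem}\label{l:char}
There are characters $\chi_k$ of $G$ and elements $g_k\in G$, $k\in\N$,
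such that
\begin{enumerate}
\item[(a)] $|\chi_k(g)-1|\le8^{-k}$ for $g\in C_k$;
\item[(b)] $|\chi_k(g_j)-1|\le8^{-k-j}$ for $j\ne k$;
\item[(c)] $|\chi_k(g_k)-1|\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\chi_j$ and $g_j$ are chosen for $j<k$. Let
$$
V=\{g\in G:\ |\chi_j(g)-1|<8^{-j-k}\text{ for all }j<k\}.
$$
The image of $G$ under $(\chi_1,\dots,\chi_{k-1})$ is totally bounded, so
$G=F+V$ for a finite set $F$. Since $G$ is not compact, its dual is not
discrete. Hence there is a character $\chi_k\ne1$ with
$|\chi_k-1|\le8^{-2k}$ on $C_k\cup F\cup\{g_1,\dots,g_{k-1}\}$. A
nontrivial subgroup of $\T$ contains a point at distance at least
$\sqrt3$ from $1$. Thus $|\chi_k(f+v)-1|\ge\sqrt3$ for some $f\in F$ and
$v\in V$, and we take $g_k=v$.
\end{proof}

Let $G$ act on $\T^\N$ by $(gt)_k=\chi_k(g)t_k$. View $\N$ as the binary
tree with root $1$, in which the children of $k$ are $2k$ and $2k+1$. A
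\emph{branch} is the set of nodes of an infinite path from the root.
Distinct branches have finite intersection. Fix a set $\Rcal$ of
$\aleph_1$ branches. For $A\in\Rcal$ define a $G$-invariant pseudometric
on $\T^\N$, with values in $[0,\infty]$, by
$$
\delta_A(t,t')^2=\sum_{k\in A}k\,|t_k-t'_k|^2 .
$$
Put $b_A=\{k\in A:2k+1\in A\}$. For a nonempty finite $F\subset\Rcal$
define $b_F\subset\N$ and $t^F\in\T^\N$ by
$$
b_F=\bigcup_{A\in F}b_A,\qquad t^F_k=\prod_{j\in b_F}\chi_k(g_j).
$$
The products converge by (b). We write $t^A$ for $t^{\{A\}}$. Again by
(b), $t^A_k$ is within $1/4$ of $\chi_k(g_k)$ if $k\in b_A$, and within
$1/4$ of $1$ otherwise. So by (c),
\begin{equation}\label{e:sep}
|t^A_k-t^{A'}_k|\ge\tfrac12
\quad\text{if $k$ lies in exactly one of $b_A$, $b_{A'}$.}
\end{equation}

\begin{lem}\label{l:key}
\begin{enumerate}
\item The quantity $\delta_A(gt,t)$ is finite, independent of $t$, and
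continuous in $g$.
\item If $F\subset F'$ are nonempty finite subsets of $\Rcal$, there are
$h_N\in G$ such that $\delta_A(h_Nt^F,t^{F'})\to0$ for every $A\in F$.
\item There is a constant $M$ such that
$$
\sum_{A\in\Rcal}\exp\bigl(-\delta_A(t,t^A)^2\bigr)\le M
\qquad\text{for all }t\in\T^\N .
$$
\end{enumerate}
\end{lem}

\begin{proof}
1. We have $\delta_A(gt,t)^2=\sum_{k\in A}k|\chi_k(g)-1|^2$. By (a) this
series converges uniformly on compact sets.

2. The set $b=b_{F'}\setminus b_F$ is contained in the union of the
branches in $F'\setminus F$. So it meets each $A\in F$ in a finite set.
Put $h_N=\sum_{j\in b,\,j\le N}g_j$. Then
$$
t^{F'}_k/(h_Nt^F)_k=\prod_{j\in b,\ j>N}\chi_k(g_j).
$$
Take $N$ so large that $b\cap A\subset[1,N]$ for all $A\in F$. If
$k\in A\in F$, the index $j=k$ does not occur in this product. By (b) the
product is then within $8^{-k-N}$ of $1$. Hence
$\delta_A(h_Nt^F,t^{F'})^2\le64^{-N}\sum_kk\,64^{-k}$, which tends to
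$0$.

3. For $n\in\N$ let $S_n=\{A\in\Rcal:\delta_A(t,t^A)^2\le n\}$. Let
$A\ne A'$ belong to $S_n$ and put $k=\max(A\cap A')$. Exactly one of the
two branches contains $2k+1$. By \eqref{e:sep}, $t_k$ is at distance at
least $1/4$ from $t^A_k$ or from $t^{A'}_k$. Therefore $k\le16n$.

It follows that a member of $S_n$ is determined by its first node greater
than $16n$. That node is at most $32n+1$, so $|S_n|\le16n+1$. We may take
$M=\sum_{n\ge1}(16n+1)e^{1-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:trans}]
\emph{The representations.} For $A\in\Rcal$ let
$\Omega_A=\{t:\delta_A(t,t^A)<\infty\}$. By assertions 1 and 2 of Lemma
\ref{l:key}, this set is invariant and contains $t^F$ whenever $A\in F$.
The map $t\mapsto(\sqrt k\,(t_k-t^A_k))_{k\in A}$ from
$(\Omega_A,\delta_A)$ to $\ell^2(A)$ preserves distances. By Schoenberg
\cite{Sch}, the kernel $\exp(-\|u-u'\|^2)$ is positive definite on any
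Hilbert space. So there are a real Hilbert space $H_A$ and a map
$\xi_A:\Omega_A\to H_A$, whose range spans a dense subspace, such that
$$
\langle\xi_A(t),\xi_A(t')\rangle=\exp\bigl(-\delta_A(t,t')^2\bigr).
$$
The $\xi_A(t)$ are unit vectors, and
\begin{equation}\label{e:lip}
\|\xi_A(t)-\xi_A(t')\|\le\sqrt2\,\delta_A(t,t').
\end{equation}
The formula $g\xi_A(t)=\xi_A(gt)$ defines an orthogonal representation of
$G$. It is strongly continuous by \eqref{e:lip} and Lemma \ref{l:key}.1.
Thus the unit ball $B_A$ of $H_A$, with the weak topology, is a
$G$-system. It is WAP, since a weak operator limit of orthogonal
operators is a bounded operator. Put $v_A=\xi_A(t^A)$.

\smallskip
\emph{The system.} For a nonempty finite $F\subset\Rcal$ let
$$
p_F=(\xi_A(t^F))_{A\in F},\qquad X_F=\cls(Gp_F)\subset\prod_{A\in F}B_A .
$$
Let $F\subset F'$. By Lemma \ref{l:key}.2 and \eqref{e:lip},
$h_Np_F\to p_{F'}\rest F$ in norm. Since $G$ acts isometrically, also
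$(-h_N)(p_{F'}\rest F)\to p_F$. So these two points have the same orbit
closure. In other words, $X_{F'}$ projects \emph{onto} $X_F$. Define
$$
X=\Bigl\{y\in\prod_{A\in\Rcal}B_A:\ y\rest F\in X_F
\text{ for all nonempty finite }F\subset\Rcal\Bigr\}.
$$
By compactness $X$ projects onto every $X_F$. It is WAP, being a
subsystem of a product of WAP systems. Any two nonempty open subsets of
$X$ contain preimages of nonempty open subsets of one and the same $X_F$.
As $X_F$ is point transitive, $X$ is topologically transitive.

\smallskip
\emph{Assertions 2 and 3.} Put $f_A(y)=\langle y_A,v_A\rangle$. For
$A\in F$ we have $f_A(gp_F)=\exp(-\delta_A(gt^F,t^A)^2)$. By Lemma
\ref{l:key}.3 and continuity, the functions $f_A$, $A\in F$, are
nonnegative on $X_F$ and their sum is at most $M$. Hence
$$
\sum_{A\in\Rcal}|f_A(y)|\le M\qquad(y\in X).
$$
Let $(a_j)_{j\in\N}$ be dense in $G$, and define
$$
\Phi:X\to\ell^2(\Rcal\times\N),\qquad
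\Phi(y)=\bigl(2^{-j}f_A(a_jy)\bigr)_{A,j}.
$$
This map is bounded and coordinatewise continuous, hence weakly
continuous. The vector $y_A$ lies in the weak closure of $Gv_A$, and so
in the closed span of the vectors $(-a_j)v_A$. It is therefore determined
by the numbers $f_A(a_jy)=\langle y_A,(-a_j)v_A\rangle$, and it is zero
if they all vanish. In particular $\Phi$ is an embedding, and $X$ is
uniform Eberlein of weight at most $\aleph_1$.

For each $y\in X$ the vector $\Phi(y)$ has countable support. So $y_A=0$
for some $A\in\Rcal$. The set $\{y'\in X:y'_A=0\}$ is closed and
invariant. It is not all of $X$, because $X$ projects onto $X_{\{A\}}$,
which contains $v_A$. Thus $y$ is not a transitive point. By Theorem
\ref{t:GM}.6, $Eq(X)=\emptyset$. It also follows that $X$ is not
metrizable, so its weight is $\aleph_1$.

\smallskip
\emph{The remaining groups.} A locally compact abelian group $G$ has the
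form $\R^n\times G_0$, where $G_0$ has a compact open subgroup
\cite[Theorem 24.30]{HR}. If $G$ is not compact, it therefore maps onto
$\R$ or onto an infinite discrete abelian group. A group of the latter
kind has a countably infinite quotient: embed a countably infinite
subgroup in a countable divisible group, and extend the embedding to a
homomorphism. We let $G$ act through the quotient so obtained.

Finally, let $G$ be countable and discrete, with an infinite abelian
subgroup $H$, and let $X$ be the $H$-system constructed above. The
induced $G$-space $G\times_HX$ is a disjoint union of copies $X_c$ of
$X$, $c\in G/H$. Let $\widetilde X$ be this space if $G/H$ is finite, and
its one-point compactification otherwise. The copies are clopen and have
dense union. They are permuted transitively, and $H$ is the stabilizer of
the base copy. Hence $\widetilde X$ is topologically transitive. A dense
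$G$-orbit would meet the base copy in a dense $H$-orbit. So there is no
transitive point, and no equicontinuity point. Placing copies of
$\{1\}\times\Phi(X)$ in mutually orthogonal Hilbert spaces, and $\infty$
at the origin, gives assertion 3.

To check WAP, let $p$ be the pointwise limit of the maps $g$ along an
ultrafilter on $G$. If $gc=c'$ for almost all $g$, then
$p:X_c\to X_{c'}$ is a pointwise limit of elements of $H$, up to fixed
identifications, and so it is continuous. If there is no such $c'$, then
$p(X_c)=\{\infty\}$. Distinct $c$ give distinct $c'$, so the preimage of
a copy is a copy or is empty. Thus $p$ is also continuous at $\infty$.
\end{proof}

\section{Distal examples, Martin's axiom, products and factors}
\label{s:distal}

The following construction combines a twist map, like the one in
\cite[Example 10.7]{GM}, with Fedorchuk's method of resolutions (see
\cite{Wt}).

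Let $\Z_2$ be the group of dyadic integers, and let
$\overline\N=\{0,1,\dots,\infty\}$ carry its usual compact topology. For
finite $n$ and $m\in\Z_2$ put $e_n(m)=\exp(2\pi i\,m/2^n)$, where $m$ is
read modulo $2^n$. Put $\lambda_n=e_n(1)$ and $\lambda_\infty=1$. Note
that $\lambda_0=1$ too.

Let $B$ be a nonempty compact space. Let $h_s:B\to\overline\N$, $s\in I$,
be continuous maps such that each $h_s^{-1}(\infty)$ is nowhere dense.
Define a homeomorphism of $B\times\Z_2\times\T^I$ by
$$
T(b,m,z)=\bigl(b,\ m+1,\ (\lambda_{h_s(b)}z_s)_{s\in I}\bigr).
$$
For finite $F\subset I$ the set
$$
\Gamma_F=\{(b,m,z):\ h_s(b)<\infty\text{ and }z_s=e_{h_s(b)}(m)
\text{ for all }s\in F\}
$$
is invariant. We put $X=\bigcap_F\cls\Gamma_F$, and we call $b$ the
\emph{base} of the point $(b,m,z)$. As $h_s^{-1}(n)$ is open for finite
$n$, every point of $X$ satisfies
\begin{equation}\label{e:graph}
z_s=e_{h_s(b)}(m)\quad\text{whenever }h_s(b)<\infty .
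\end{equation}

\begin{lem}\label{l:res}
\begin{enumerate}
\item The projection $X\to B\times\Z_2$ is onto and irreducible.
\item The cascade $X$ is distal and HNS.
\item Let $Y\subset X$ be a subsystem and $y\in Y$. If each $h_s$, viewed
as a function on $Y$, is constant near $y$, then $y\in Eq(Y)$.
\item Let $x=(b,m,z)\in X$ and $h_s(b)=\infty$. Then every neighborhood
of $x$ contains a point $x'$ with
$\sup_n|z_s(T^nx)-z_s(T^nx')|\ge\sqrt2$. In particular $x\notin Eq(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The compact sets $\cls\Gamma_F$ decrease as $F$ grows, and each
projects onto $B\times\Z_2$. So $X$ does too. A basic open set $O$ which
meets $X$, and restricts $z_s$ only for $s\in F$, contains a point
$(b,m,z)\in\Gamma_F$. For $s\in F$ the quantities $h_s(b')$ and
$e_{h_s(b')}(m')$ are constant for $(b',m')$ near $(b,m)$. By
\eqref{e:graph}, $O$ contains all points of $X$ over some neighborhood of
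$(b,m)$.

2. The map $T$ fixes the base and is a group rotation over each $b$, so
it is distal. The metric cascade $W=\overline\N\times\T$,
$(n,z)\mapsto(n,\lambda_nz)$, is a countable union of isometric
subsystems. It is HNS by Theorem \ref{t:GM}.2. Now $X$ embeds in the
product of $W^I$ and the equicontinuous cascade $B\times\Z_2$.

3. For $y'\in Y$ near $y$, the distance $|z_s(T^ny)-z_s(T^ny')|$ does not
depend on $n$. The factor $B\times\Z_2$ is equicontinuous.

4. By assertion 1 there are $x'$ arbitrarily close to $x$ at which
$1\le h_s<\infty$. The sequence $z_s(T^nx')$ then contains two antipodal
points, while $z_s(T^nx)$ is constant.
\end{proof}

We use $\mathrm{MA}(\kappa)$ in its topological form
\cite[Theorem II.3.4]{Ku}: in a nonempty compact ccc space, any $\kappa$
dense open sets have a common point. Applying this to closures of open
subsets shows that their intersection is then dense.

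\begin{thm}\label{t:MA}
For an infinite cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item $\mathrm{MA}(\kappa)$.
\item For every $G$, every ccc HNS $G$-system of weight at most $\kappa$
is AE.
\item Every ccc distal HNS cascade of weight at most $\kappa$ has an
equicontinuity point.
\end{enumerate}
In particular, under $\mathrm{MA}(\kappa)$ we have
$\mathrm{HAE}=\mathrm{HNS}$ for systems of weight at most $\kappa$ all of
whose subsystems are ccc.
\end{thm}

\begin{proof}
$1\Rightarrow2$: The uniformity has a base given by at most $\kappa$
pairs $(d,\ep)$. For each pair, the union of the open sets of
$d_G$-diameter less than $\ep$ is dense, by Theorem \ref{t:GM}.1. The
intersection of these unions is contained in $Eq(X)$.

$2\Rightarrow3$ is clear.

$3\Rightarrow1$: Let $Z$ be a nonempty compact ccc space with dense open
sets $U_s$, $s<\kappa$, having empty intersection. For each $s$ choose a
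maximal disjoint family of nonempty regular open sets with closures in
$U_s$. It is countable, say $\{a_{s,n}\}_n$, and its union is dense. Let
$B$ be the Stone space of the Boolean algebra of regular open sets
generated by all the $a_{s,n}$. Then $B$ is ccc and has weight at most
$\kappa$.

Let $h_s$ equal $n$ on the clopen subset of $B$ given by $a_{s,n}$, and
$\infty$ elsewhere. This map is continuous and $h_s^{-1}(\infty)$ is
nowhere dense. Suppose that all $h_s$ were finite at some $b\in B$. The
sets $a_{s,h_s(b)}$ would have the finite intersection property, and
their closures would have a common point, lying in $\bigcap_sU_s$. So
there is no such $b$. By Lemma \ref{l:res}, the associated cascade $X$ is
distal, HNS and ccc, and $Eq(X)=\emptyset$. Its weight is at most
$\kappa$.
\end{proof}

\begin{thm}\label{t:stab}
There are distal HAE cascades $X_1$ and $X_2$ such that:
\begin{enumerate}
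\item $X_1\times X_2$ has a separable, first countable subsystem with no
equicontinuity point.
\item $X_1$ has a factor with no equicontinuity point.
\end{enumerate}
\end{thm}

\begin{proof}
Order $C=2^\omega$ lexicographically, and let $D$ be the countable set of
eventually constant sequences. Let $B$ be the compact ordered space
obtained by splitting each $c\in C\setminus D$ into two points $c^-<c^+$.
Let $q:B\to C$ be the natural map. This double arrow space is separable
and first countable, and it has no isolated point.

For $s\in B$ define a clopen set $J_s\subset B$ by
$$
J_{c^+}=\{b:b\ge c^+\},\qquad J_{c^-}=\{b:b\le c^-\},\qquad
J_s=B\ \text{ for }s\in D.
$$
Put $h_s(b)=\Delta(q(s),q(b))$ for $b\in J_s$, and $h_s(b)=0$ otherwise.
Then $h_s$ is continuous and $h_s^{-1}(\infty)=\{s\}$. For $I\subset B$
let $X(I)$ be the cascade given by $(h_s)_{s\in I}$. Set
$$
I_1=D\cup\{c^+:c\in C\setminus D\},\qquad I_2=B\setminus I_1,\qquad
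X_j=X(I_j).
$$

An uncountable subset of $C$ has a two-sided accumulation point
$c\notin D$. So an uncountable closed subset of $B$ contains a pair
$c^-,c^+$. Hence all compact subsets of $I_1$ and of $I_2$ are countable.

To see that $X_j$ is HAE, let $Y$ be a subsystem and $U\subset Y$ a
nonempty open set. Choose a nonempty open $V$ with $\cls V\subset U$. If
a point of $\cls V$ has its base outside $I_j$, it lies in $Eq(Y)$ by
Lemma \ref{l:res}.3. Otherwise the bases of the points of $\cls V$ form a
compact subset of $I_j$, which is countable. By Baire's theorem the base
is then constant on a nonempty open subset of $V$, and Lemma
\ref{l:res}.3 applies again.

1. Restriction of coordinates embeds $X(B)$ in $X_1\times X_2$. By Lemma
\ref{l:res} it is separable and has no equicontinuity point. By
\eqref{e:graph}, a point $(b,m,z)\in X(B)$ is determined by $b$, $m$ and
$z_b$. So points are $G_\delta$ sets and $X(B)$ is first countable.

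2. Each $h_s$ is constant on every fiber of $q$, except possibly the
fiber containing $s$, where its values lie in $\{0,\infty\}$. Since
$\lambda_0=\lambda_\infty$, the multiplier $\lambda_{h_s(b)}$ is a
continuous function of $q(b)$. Therefore $\pi(b,m,z)=(q(b),m,z)$ is a
factor map of $X_1$ onto a cascade $\widehat X$. The coordinates $z_s$
factor through $\pi$. So by Lemma \ref{l:res}.4, the image of a point
with base in $I_1$ is not in $Eq(\widehat X)$.

It remains to show that a point $(c^-,m,z)\in X_1$ has the same image as
a point with base $c^+$. By \eqref{e:graph}, $z_{c^+}=e_0(m)=1$. Choose
$b_n>c^+$ converging to $c^+$. The numbers $k_n=h_{c^+}(b_n)$ are finite
and tend to infinity. Let $m_n$ be the least nonnegative integer
congruent to $m$ modulo $2^{\lfloor k_n/2\rfloor}$. Then $m_n\to m$ and
$e_{k_n}(m_n)\to1$. Points of $X_1$ over $(b_n,m_n)$ thus have a cluster
point $(c^+,m,z')$ with $z'_{c^+}=1$. For all other $s\in I_1$ we have
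$h_s(c^+)=h_s(c^-)<\infty$. Hence $z'=z$ by \eqref{e:graph}.
\end{proof}

Corollary \ref{c:groups} settles the question HAE $=$ HNS for all locally
compact groups. For topologically transitive systems our answer is less
complete, since Theorem \ref{t:trans} does not cover the countable groups
all of whose abelian subgroups are finite.

\begin{problem}
Does every countably infinite discrete group admit a topologically
transitive, non-sensitive compact system with no transitive point?
\end{problem}

\end{document}
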